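# Bayesian Survival Analysis from an Exact Likelihood Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the Bernstein–von Mises theorems and supremum-norm rates that Castillo and van der Pas obtained for priors on the hazard under right censoring. The starting point is an exact formula for the effect of shifting the log-hazard on the likelihood. For histogram priors, a suitable data-dependent shift gives the posterior Laplace transform up to a small factor. One maximal inequality then yields both the minimax supremum-norm rate and the tightness needed for the Donsker theorem, with no preliminary contraction rate and no local asymptotic expansion. The same formula recovers the theorems for general priors, and we remove the smoothness threshold 1/2 from the supremum-norm theorem for smooth wavelet priors.

## 1. Introduction

A follow-up study is usually summarised by a survival curve and a hazard rate. A prior that makes the hazard constant on short time intervals gives estimates of both, along with credible bands. To read such a band as a confidence band, one needs a functional Bernstein–von Mises (BvM) theorem for the cumulative hazard. To trust a plot of the hazard itself, one needs contraction in supremum norm.

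Early theory placed conjugate priors on the cumulative hazard; see Hjort [11] and Kim and Lee [13]. De Blasi, Peccati and Prünster [10] studied kernel mixture priors on the hazard. Castillo and van der Pas [7] proved both of the above properties for non-conjugate priors on the hazard, and Ning and Castillo [15] carried their method to the Cox model. The proof in [7] first derives a Hellinger rate by testing and converts it to an $L^1$ rate. It then bounds the remainders in a local asymptotic normality (LAN) expansion by bracketing entropy, improves a crude supremum-norm bound by iteration, and passes through a multiscale space. More recently, Rosa [17] used posterior integration by parts and Stein's method to prove BvM theorems for real functionals in white noise and density models.

This paper has two aims. The first is a direct proof of the headline result of [7], Theorem 1 below, which needs none of the steps just listed. The second is to show that the same starting point gives short proofs of the other four theorems in the main text of [7]. Our Theorems 1–5 correspond to Theorems 1–5 of the arXiv version of that paper, and no result from it is used.

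Several ideas are borrowed. The Poisson form of the likelihood is classical [12, 14], and [7] uses it for sampling. Shifting the parameter inside a posterior Laplace transform comes from [3, 16, 6]. Bounding maxima through such transforms, and combining this with finite-dimensional convergence, comes from [4, 5]. Rosa's choice of a vector field that turns the score into the centred functional is an infinitesimal relative of our shift. What we add is an exact choice of shift based on the observed number at risk, together with the observation that this number is monotone in time. Monotonicity controls both the effect of the prior and the change of centring.

Sections 2 and 3 set out the model, the priors and Theorem 1. Section 4 states the general results and Section 5 discusses their scope. The whole proof of Theorem 1 is in Sections 6.1–6.4. The rest of the paper proves the other theorems.

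## 2. The right-censoring model

The data $X$ are $n$ independent copies $(Y_i,\delta_i)$ of $(T\wedge C,\mathbf 1\{T\le C\})$, where the survival time $T$ and the censoring time $C$ are independent. The hazard of $T$ is $\lambda=e^r$, and $\Lambda(t)=\int_0^t\lambda$. The data have law $P_0$, with true hazard $\lambda_0=e^{r_0}$. We assume throughout:

**(M)** The hazard $\lambda_0$ is continuous and positive on $[0,1]$. The variable $C$ takes values in $[0,1]$, has an atom at $1$, and has a bounded density on $[0,1)$.

Then $M_0(u)=P_0(Y_1\ge u)$ is Lipschitz on $[0,1]$ and $M_0(1)>0$. Let $N$ be the counting measure of the uncensored times, and let $R(u)=\#\{i:Y_i\ge u\}$. Up to a term free of $r$, the log-likelihood is $\ell_n(r)=\int r\,dN-\int_0^1e^rR$. Hence, for every bounded function $v$,

$$\ell_n(r-v)-\ell_n(r)=\int_0^1(1-e^{-v})\lambda R-\int v\,dN. \tag{1}$$

The right side is affine in $\lambda$. All our proofs rest on this fact.

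Let $\hat\Lambda_n(t)=\int_{(0,t]}dN/R$ be the Nelson–Aalen estimator. Let $G_{\Lambda_0}$ be the continuous centred Gaussian process with covariance $\int_0^{s\wedge t}\lambda_0/M_0$. Put

$$W_n(g)=\frac1{\sqrt n}\Big(\int g\,dN-\int_0^1g\lambda_0R\Big).$$

We use four classical facts.

- **(F1)** By the Dvoretzky–Kiefer–Wolfowitz inequality, $\kappa_n:=\sqrt n\|R/n-M_0\|_\infty=O_{P_0}(1)$.
- **(F2)** $W_n(g)$ is a normalised sum of i.i.d. centred variables with variance $\int g^2\lambda_0M_0$. Bernstein's inequality gives, for some $c>0$,
$$P_0(|W_n(g)|>x)\le2\exp\Big(-\frac{cx^2}{\|g\|_2^2+x\|g\|_\infty/\sqrt n}\Big).$$
- **(F3)** $\sqrt n(\hat\Lambda_n-\Lambda_0)$ converges weakly to $G_{\Lambda_0}$ for the supremum norm on $[0,1]$ [1, Section IV.1]. In particular, its largest oscillation over intervals of length $o(1)$ is $o_{P_0}(1)$.
- **(F4)** Pointwise convergence of Laplace transforms to a Gaussian one implies weak convergence, by [9] and the Cramér–Wold device. For random laws and convergence in probability, one applies this along almost surely convergent subsequences.

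*Notation.* We write $E_X$ for posterior expectation, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2[0,1]$, and $\mathcal B_{\mathcal S}$ for the bounded Lipschitz distance between laws on $\mathcal S$. The spaces $\mathcal C[0,1]$ and $\mathcal D[0,1]$ carry the supremum norm. The class $\mathcal H(\beta,D)$ is the $\beta$-Hölder class with constant $D$. From now on $c$ and $C$ are positive constants that may change between lines, and $n$ is large.

## 3. Prior distributions and the headline theorem

Let $(\psi_{lk})_{l\ge-1}$ be the Haar basis or a boundary-corrected (CDV) wavelet basis [8], with the scaling functions at level $-1$. Let $\mathcal V_L$ be the span of the levels $l\le L$, and let $P_L$ be the orthogonal projection onto it. Every prior $\Pi$ on $r$ is carried by $\mathcal V_L$, where $L=L_n$ satisfies $n^c\le2^L\le n^{1-c}$ for some $c>0$. This includes all cut-offs used in [7]. Put

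$$\bar\varepsilon_n=\sqrt{L2^L/n}+2^{-\beta L},\qquad \varepsilon^*_{n,\beta}=(\log n/n)^{\beta/(2\beta+1)}.$$

For the Haar basis, $\mathcal V_L$ consists of the step functions on the $K=2^{L+1}$ bins $I_k=((k-1)/K,k/K]$. We identify such a function with its vector of heights. The *Haar–Laplace prior* is the law of

$$r=\sum_{l\le L}\sum_k\sigma_lZ_{lk}\psi_{lk},\qquad \sigma_l\gtrsim2^{-l/2},$$

with independent standard Laplace variables $Z_{lk}$. Both scalings in [7], $\sigma_l=1$ and $\sigma_l=2^{-l/2}$, are allowed.

**Theorem 1.** *Let $r_0\in\mathcal H(\beta,D)$ for some $\beta,D>0$, and let $\Pi$ be the Haar–Laplace prior.*

*(a) If $2^L\asymp n^{1/2}$ or $2^L\asymp(n/\log n)^{1/2}$, then*

$$\mathcal B_{\mathcal D[0,1]}\big(\mathcal L(\sqrt n(\Lambda-\hat\Lambda_n)\mid X),\,\mathcal L(G_{\Lambda_0})\big)=o_{P_0}(1). \tag{2}$$

*(b) If $\beta\le1$ and $2^L\asymp(n/\log n)^{1/(2\beta+1)}$, then for every $M_n\to\infty$,*

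$$\Pi[\|\lambda-\lambda_0\|_\infty>M_n\varepsilon^*_{n,\beta}\mid X]=o_{P_0}(1). \tag{3}$$

## 4. Main results

### 4.1. Histogram priors

For a step function $v$, let $V(v)=\sum_{k=0}^K|v_{k+1}-v_k|$, with $v_0=v_{K+1}=0$. Theorem 1 uses only the following property of the prior.

**(L)** The heights of $r$ have a positive bounded Lebesgue density $\pi$ on $\mathbb R^K$, possibly improper. For a constant $A$, a sequence $0\le b_n\le K$, and all $r,v$,

$$|\log\pi(r+v)-\log\pi(r)|\le A\|v\|_\Pi,\qquad\text{where }\ \|v\|_\Pi:=V(v)\log n+b_n\|v\|_1 .$$

Here $\|\cdot\|_1$ is the norm of $L^1[0,1]$. For Theorem 1 the reader may take $b_n=0$.

**Proposition 1.** *Assume (L) and $r_0\in\mathcal H(\beta,D)$ with $0<\beta\le1$.*

*(i) For every $M_n\to\infty$, $\ \Pi[\|\lambda-\lambda_0\|_\infty>M_n\bar\varepsilon_n\mid X]=o_{P_0}(1)$.*

*(ii) If $b_n=o(\sqrt n)$ and $\sqrt n=o(K^{1+\beta})$, then (2) holds.*

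### 4.2. Linear functionals under general priors

In Sections 4.2–4.4 the basis is Haar or CDV, and $\Pi$ is any prior on $\mathcal V_L$. For bounded $b$, put $g_b=P_L(b/M_0)$. Let $A_n=\{\|\lambda-\lambda_0\|_1\le\varepsilon_n\}$, where $\varepsilon_n\to0$ and $\sqrt n\varepsilon_n\to\infty$. Define

$$\mathcal R_n(b,t)=E_X\big[\mathbf 1_{A_n}\,e^{\ell_n(r-tg_b/\sqrt n)-\ell_n(r)}\big].$$

The following conditions are those of [7].

- **(P1)** $\Pi[A_n\mid X]=1+o_{P_0}(1)$.
- **(B)** $\sqrt n\varepsilon_n\|g_b-b/M_0\|_\infty\to0$.
- **(Q)** $\mathcal R_n(b,t)=1+o_{P_0}(1)$ for each real $t$.
- **(T)** With probability tending to one, $\log\mathcal R_n(\psi_{lk},t)\le C_1(1+t^2)$ for all $l\le L$, all $k$ and all $|t|\le\log n$.

An estimator $\hat\varphi_b$ is efficient if it equals $\langle b,\lambda_0\rangle+W_n(b/M_0)/\sqrt n+o_{P_0}(n^{-1/2})$.

**Theorem 2.** *Let $b$ be bounded, let $\hat\varphi_b$ be efficient, and put $v_b=\int b^2\lambda_0/M_0$. Under (P1), (B) and (Q),*

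$$\mathcal B_{\mathbb R}\big(\mathcal L(\sqrt n(\langle b,\lambda\rangle-\hat\varphi_b)\mid X),\,\mathcal N(0,v_b)\big)=o_{P_0}(1).$$

### 4.3. Multiscale and Donsker theorems

Take weights $w_l>0$ with $w_l/\sqrt l\to\infty$. Let $\mathcal M(w)$ be the space of arrays $(z_{lk})$ with $\max_k|z_{lk}|/w_l\to0$, normed by $\sup_{l,k}|z_{lk}|/w_l$. Functions are identified with their wavelet coefficients. Let $\mathbb Z$ be the centred Gaussian array with covariances $\int\psi_{lk}\psi_{l'k'}\lambda_0/M_0$. Set

$$T_n=P_L\lambda_0+\frac1{\sqrt n}\sum_{l\le L}\sum_kW_n(\psi_{lk}/M_0)\psi_{lk},\qquad \mathbb T_n(t)=\int_0^tT_n.$$

**Theorem 3.** *Assume (P1), (T), and (Q) for every $b\in\bigcup_j\mathcal V_j$.*

*(a) If $\sqrt n\varepsilon_n2^{-L}=o(\min_{l\le L}2^{-l/2}w_l)$, then*

$$\mathcal B_{\mathcal M(w)}\big(\mathcal L(\sqrt n(P_L\lambda-T_n)\mid X),\,\mathcal L(\mathbb Z)\big)=o_{P_0}(1). \tag{4}$$

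*(b) If the basis is Haar and $\sqrt n\varepsilon_n2^{-L}=O(L^{-3})$, then*

$$\mathcal B_{\mathcal C[0,1]}\big(\mathcal L(\sqrt n(\Lambda-\mathbb T_n)\mid X),\,\mathcal L(G_{\Lambda_0})\big)=o_{P_0}(1).$$

For the Haar basis, $P_L\lambda=\lambda$. Part (a) is the multiscale theorem [7, Theorem 6] for histogram and projected posteriors. The supremum-norm consistency assumed in [7] is not needed in either part.

### 4.4. Supremum-norm rate

**Theorem 4.** *Let $r_0\in\mathcal H(\beta,D)$ with $\beta>0$, and let the basis be Haar or a sufficiently regular CDV basis. Assume (T), and (P1) with $\varepsilon_n\lesssim\bar\varepsilon_n$. Then for every $M_n\to\infty$,*

$$\Pi\big[\|P_L\lambda-\lambda_0\|_\infty\vee\|\lambda-\lambda_0\|_\infty>M_n\bar\varepsilon_n\mid X\big]=o_{P_0}(1).$$

For CDV wavelets and $2^L\asymp(n/\log n)^{1/(2\gamma+1)}$, the bound on the unprojected hazard is proved in [7] when $\beta\wedge\gamma>1/2$. Here it holds for all $\beta,\gamma>0$.

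### 4.5. Application: Gamma histograms

Under the independent Gamma prior, the heights $\lambda_k$ are i.i.d. with a fixed Gamma law. Under the dependent one, $\lambda_1$ has a fixed Gamma law and, given the earlier heights, $\lambda_k$ is Gamma with shape $\alpha$ and rate $\alpha/\lambda_{k-1}$.

**Theorem 5.** *Let $r_0\in\mathcal H(\beta,D)$ with $1/2<\beta\le1$, and let $2^L\asymp(n/\log n)^{1/(2\beta+1)}$. For either Gamma prior, (2) and (3) hold. So does (4), with $w_l=l\vee1$ or $w_l=2^{l/2}/(l+2)^2$.*

## 5. Discussion

The simplification comes from keeping the observed function $R$ in the likelihood. If $R/n$ is first replaced by its limit $M_0$, the resulting remainders can only be controlled near $\lambda_0$, so a contraction rate is needed beforehand. Lemma 1 below involves no restriction on $\lambda$, and contraction is one of its consequences. The argument relies on the special form of (1), and we make no claim about other LAN models.

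We do not revisit the corollaries of [7], its minimax lower bound, or its verification of the abstract conditions for the further priors in its Theorem 8. Its Theorem 6 also has a final clause on unprojected CDV posteriors, whose hypothesis bounds $\|\lambda-P_L\lambda\|_{\mathcal M(w)}$ by $O(n^{-1/2})$. Theorem 3(a) gives that clause when the bound is $o(n^{-1/2})$. We do not claim the borderline case.

## 6. Proofs for histogram priors

### 6.1. The data

Define $N_k=N(I_k)$ and the step functions $m$ and $\hat\lambda$ with heights

$$m_k=\frac Kn\int_{I_k}R,\qquad \hat\lambda_k=\frac{N_k}{\int_{I_k}R}=\frac{KN_k}{nm_k}.$$

Put $m_*=M_0(1)/2$. By (F1), with probability tending to one, $\|R/n-M_0\|_\infty\le n^{-1/4}$. In that case $R/n\ge m_*$ on $[0,1]$, and since $R$ is non-increasing,

$$1\ge m_1\ge\dots\ge m_K\ge m_*. \tag{5}$$

Next,

$$\hat\lambda_k=\frac{\int_{I_k}\lambda_0R}{\int_{I_k}R}+\frac{K\,W_n(\mathbf 1_{I_k})}{\sqrt n\,m_k}.$$

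The first term is an average of $\lambda_0$ over $I_k$. By (F2) and a union bound, $\max_k|W_n(\mathbf 1_{I_k})|\le C\sqrt{\log n/K}$ with probability tending to one. So, for a suitable $C$, the event

$$\Omega_n=\big\{\|R/n-M_0\|_\infty\le n^{-1/4},\ \ \|\hat\lambda-\lambda_0\|_\infty\le C\bar\varepsilon_n\big\}$$

has probability tending to one. On $\Omega_n$ we have $N_k\asymp n/K$ for all $k$, so the posterior is proper. In the rest of Section 6 the data lie in $\Omega_n$, and constants do not depend on them.

### 6.2. The key lemma

**Lemma 1.** *Assume (L). Let $f\in\mathcal V_L$ satisfy $\|f\|_\infty\le nm_*/2$, and put $u=f/(nm)$ and $v=-\log(1-u)$. Then, uniformly in $f$,*

$$\log E_Xe^{\langle f,\lambda-\hat\lambda\rangle}=\sum_kN_k(v_k-u_k)+O(\|f\|_\Pi/n). \tag{6}$$

*In particular, the left side is at most $C(\|f\|_2^2+\|f\|_\Pi)/n$.*

*Proof.* By construction, $1-e^{-v}=u$, $\int u\lambda R=\langle f,\lambda\rangle$ and $\int u\,dN=\langle f,\hat\lambda\rangle$. So (1) reads

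$$\ell_n(r-v)-\ell_n(r)=\langle f,\lambda-\hat\lambda\rangle-\sum_kN_k(v_k-u_k).$$

With the data fixed, $v$ is a fixed vector. Translation invariance of Lebesgue measure gives

$$E_Xe^{\ell_n(r-v)-\ell_n(r)}=\frac{\int e^{\ell_n(r)}\pi(r+v)\,dr}{\int e^{\ell_n(r)}\pi(r)\,dr}\in\big[e^{-A\|v\|_\Pi},\,e^{A\|v\|_\Pi}\big].$$

Since $|u|\le1/2$, we have $\|v\|_\Pi\le2\|u\|_\Pi$. By (5), $1/m$ is monotone and bounded by $1/m_*$. Hence

$$V(f/m)\le\frac{V(f)+\|f\|_\infty}{m_*}\le\frac{2V(f)}{m_*}.$$

It follows that $\|v\|_\Pi\lesssim\|f\|_\Pi/n$, which proves (6). Finally, $v-u\le u^2$ and

$$\sum_kN_ku_k^2=\frac1n\int f^2\hat\lambda/m\lesssim\|f\|_2^2/n.\qquad\square \tag{7}$$

For the flat prior, the error term in (6) vanishes and the formula is the Laplace transform of independent Gamma variables.

### 6.3. Proof of Proposition 1

*A maximal inequality.* For $0\le l\le L+1$, let $\Delta_l$ be the maximum of $|\int_J(\lambda-\hat\lambda)|$ over the $2^l$ dyadic intervals $J$ of length $2^{-l}$. Apply Lemma 1 to $f=\pm s\mathbf 1_J$, with $s=\sqrt{n(l+1)2^l}=o(n)$. Jensen's inequality, with the maximum bounded by the sum, gives

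$$sE_X\Delta_l\le\log2^{l+1}+\frac Cn\big(s^22^{-l}+s\log n+sb_n2^{-l}\big).$$

Therefore

$$E_X\Delta_l\lesssim\sqrt{\frac{(l+1)2^{-l}}n}+\frac{\log n+b_n2^{-l}}n. \tag{8}$$

*The supremum norm.* We have $\|\lambda-\hat\lambda\|_\infty=K\Delta_{L+1}$. By (8) and $b_n\le K$, its posterior mean is $O(\sqrt{K\log n/n})$. Markov's inequality and the definition of $\Omega_n$ prove (i).

*The Gaussian limit.* Put $Z_n(t)=\sqrt n\int_0^t(\lambda-\hat\lambda)$, and let $Q_j$ denote linear interpolation on the grid of mesh $2^{-j}$. Then $Q_{L+1}Z_n=Z_n$ and $\|Q_lZ_n-Q_{l-1}Z_n\|_\infty\le\sqrt n\Delta_l$. Summing (8) over $j<l\le L+1$ gives

$$E_X\|Z_n-Q_jZ_n\|_\infty\lesssim\sum_{l>j}\sqrt{(l+1)2^{-l}}+\frac{(\log n)^2+b_n}{\sqrt n}. \tag{9}$$

Now fix $j$ and a step function $g$ on that grid, and take $f=\sqrt n\,g$ in Lemma 1. Then $u=O(n^{-1/2})$ and $v-u=(1+o(1))u^2/2$. By (6) and (7), uniformly on $\Omega_n$,

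$$\log E_Xe^{\int g\,dZ_n}=\frac12\int g^2\hat\lambda/m+o(1)\longrightarrow\frac12\int g^2\lambda_0/M_0.$$

By (F4), the posterior law of $Q_jZ_n$ converges to the law of $Q_jG_{\Lambda_0}$. Also $Q_jG_{\Lambda_0}\to G_{\Lambda_0}$ uniformly, almost surely, as $j\to\infty$. Let $n\to\infty$ and then $j\to\infty$. With (9) and the triangle inequality, this gives

$$\mathcal B_{\mathcal C[0,1]}\big(\mathcal L(Z_n\mid X),\,\mathcal L(G_{\Lambda_0})\big)=o_{P_0}(1).$$

*The centring.* Let $\mu$ be the signed measure $d\hat\Lambda_n-\hat\lambda\,dt$. It remains to prove that $\sup_t|\mu((0,t])|=o_{P_0}(n^{-1/2})$. Put

$$\omega_n=\max_k\sup_t|\mu(I_k\cap[0,t])|.$$

Since $\mu=d(\hat\Lambda_n-\Lambda_0)+(\lambda_0-\hat\lambda)\,dt$, fact (F3) gives

$$\sqrt n\,\omega_n\le o_{P_0}(1)+C\sqrt n\,\bar\varepsilon_n/K=o_{P_0}(1).$$

The last step uses $\log n=o(K)$ and $\sqrt n=o(K^{1+\beta})$.

These errors do not accumulate across bins. By the definition of $\hat\lambda_k$, we have $\int_{I_k}R\,d\mu=0$. Writing $R=\sum_i\mathbf 1_{[0,Y_i]}$, this becomes

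$$R(k/K)\,\mu(I_k)=-\sum_{i:\,Y_i\in\operatorname{int}I_k}\mu(I_k\cap[0,Y_i]).$$

Each index $i$ occurs for at most one $k$, and $R\ge nm_*$. Hence $\sum_k|\mu(I_k)|\le\omega_n/m_*$, and so $\sup_t|\mu((0,t])|\le(1+1/m_*)\omega_n$. This proves (ii). $\square$

### 6.4. Proof of Theorem 1

The prior density is proportional to $\exp(-\sum_{l,k}|\langle r,\psi_{lk}\rangle|/\sigma_l)$. For $l\ge0$, the coefficient $|\langle v,\psi_{lk}\rangle|$ is at most $2^{-l/2}$ times the oscillation of $v$ on the support of $\psi_{lk}$. At a given level these supports are disjoint, so $\sum_k|\langle v,\psi_{lk}\rangle|\le2^{-l/2}V(v)$. At level $-1$ we have $|\int v|\le V(v)$. Thus

$$|\log\pi(r+v)-\log\pi(r)|\lesssim(L+2)V(v),$$

and (L) holds with $b_n=0$.

For (a), we may assume $\beta\le1$, since a smoother $r_0$ is Lipschitz. Both cut-offs satisfy $\sqrt n=o(K^{1+\beta})$ for every $\beta>0$, so Proposition 1(ii) applies. For (b), $\bar\varepsilon_n\asymp\varepsilon^*_{n,\beta}$ and Proposition 1(i) applies. $\square$

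### 6.5. Proof of Theorem 5

Here $K^2\log n=o(n)$. Let $\mathcal Q=\{r:\|r\|_\infty\le\|r_0\|_\infty+2\}$. For both priors, $\log\pi$ is a sum of $K$ smooth terms, of at most two fixed forms, each involving at most two adjacent heights. So on $\mathcal Q$ we have $|\log\pi|\le CK$ and $|\partial_k\log\pi|\le C$.

Let $\tilde\pi$ be $\pi$ composed with the coordinatewise projection onto $\mathcal Q$. Then

$$|\log\tilde\pi(r+v)-\log\tilde\pi(r)|\le CK\|v\|_1, \tag{10}$$

so (L) holds with $b_n=K=o(\sqrt n)$. Proposition 1 gives (2) and (3) for $\tilde\pi$. In particular, the $\tilde\pi$-posterior concentrates on $\mathcal Q$.

The $\pi$-posterior also concentrates on $\mathcal Q$. With $\hat r=\log\hat\lambda$ and $d=r-\hat r$,

$$\ell_n(\hat r)-\ell_n(r)=\sum_kN_k(e^{d_k}-1-d_k).$$

This is at least $cn/K$ outside $\mathcal Q$, where some $|d_k|\ge1$. It is at most $1$ on the cube $\|d\|_\infty\le n^{-1/2}$, which has prior mass at least $e^{-CK\log n}$. Therefore

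$$\Pi[\mathcal Q^c\mid X]\le e^{1-cn/K+CK\log n}\to0.$$

The two posteriors agree conditionally on $\mathcal Q$, so their total variation distance tends to zero.

It remains to prove (4) for $\tilde\pi$. We use Theorem 3(a), whose proof involves the prior only through its posterior. By (3), condition (P1) holds with $\varepsilon_n=L^{1/4}\varepsilon^*_{n,\beta}$. Then $\sqrt n\varepsilon_n2^{-L}\asymp L^{3/4}2^{-L/2}$, which meets the rate condition for both choices of weights.

For $v=tg_b/\sqrt n$, translation gives

$$\mathcal R_n(b,t)=E_X\big[\mathbf 1_{A_n}(r+v)\,\tilde\pi(r+v)/\tilde\pi(r)\big].$$

By (10), the logarithm of the density ratio is $O(|t|K\|b\|_2/\sqrt n)=o(|t|\,\|b\|_2)$. This proves (T). For fixed $b$ and $t$ we have $\|v\|_\infty=O(n^{-1/2})$, so by (3) the indicator has posterior mean tending to one. This proves (Q). $\square$

## 7. Proofs for general priors

This section uses the deterministic wavelet estimates of Section 8. For bounded $g$ and $v=tg/\sqrt n$, identity (1) can be written as

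$$\ell_n(r-v)-\ell_n(r)=t\{S_n(g)-W_n(g)\}-\int(e^{-v}-1+v)\lambda R, \tag{11}$$

where $S_n(g)=n^{-1/2}\int g(\lambda-\lambda_0)R$. On $A_n$, replacing $R/n$ by $M_0$ and then $g_b$ by $b/M_0$ gives

$$|S_n(g_b)-\sqrt n\langle b,\lambda-\lambda_0\rangle|\le\kappa_n\int|g_b||\lambda-\lambda_0|+\sqrt n\varepsilon_n\|g_b-b/M_0\|_\infty. \tag{12}$$

### 7.1. Proof of Theorem 2

By (B), $g_b\to b/M_0$ uniformly. So $W_n(g_b-b/M_0)=o_{P_0}(1)$ by (F2), and the right side of (12) is $o_{P_0}(1)$ uniformly on $A_n$. For $g=g_b$ and fixed $t$, the integral in (11) equals

$$(1+o(1))\frac{t^2}2\int g_b^2\lambda R/n=\frac{t^2v_b}2+o_{P_0}(1),$$

again uniformly on $A_n$. Condition (Q) therefore says that

$$E_X\big[\mathbf 1_{A_n}e^{t\sqrt n(\langle b,\lambda\rangle-\hat\varphi_b)}\big]=e^{t^2v_b/2}+o_{P_0}(1).$$

The result follows from (P1) and (F4). $\square$

### 7.2. A bound on all coefficients

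Let $\mathbb P$ be the joint law of $X\sim P_0$ and of a posterior draw $\lambda$. An event has posterior probability $o_{P_0}(1)$ exactly when its $\mathbb P$-probability tends to zero. Put $t_l=\sqrt{l+2}$ and $\rho=\|P_L\lambda\|_\infty$.

**Proposition 2.** *Under (P1) and (T), uniformly in $l\le L$ and $k$, we have $|W_n(\psi_{lk}/M_0)|\le O_{\mathbb P}(1)t_l$ and*

$$\sqrt n|\langle\lambda-\lambda_0,\psi_{lk}\rangle|\le O_{\mathbb P}(1)\big\{t_l(1+\rho)+\sqrt n\varepsilon_n2^{l/2-L}\big\}. \tag{13}$$

*Moreover, $\rho=O_{\mathbb P}(1)$ and $\|P_L(\lambda-\lambda_0)\|_\infty=O_{\mathbb P}(\sqrt{L2^L/n}+\varepsilon_n)$.*

*Proof.* Write $g_{lk}=g_{\psi_{lk}}$. By Section 8, both $g_{lk}$ and $\psi_{lk}/M_0$ are $O(2^{l/2})$ and are supported in intervals of length $O(2^{-l})$. Since $t_l2^{l/2}=o(\sqrt n)$, fact (F2) shows that $|W_n|$ at either function exceeds $Bt_l$ with probability at most $2e^{-cB(l+2)}$, for $B\ge1$. A union bound over $l$ and $k$ gives

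$$|W_n(g_{lk})|+|W_n(\psi_{lk}/M_0)|\le O_{\mathbb P}(1)t_l.$$

Next take $v=\pm t_lg_{lk}/\sqrt n$. By (T) and Markov's inequality,

$$\Pi\big[A_n\cap\{\ell_n(r-v)-\ell_n(r)>Bt_l^2\}\mid X\big]\le e^{-(B-2C_1)(l+2)}.$$

The sum of these bounds over $l$, $k$ and both signs tends to zero as $B\to\infty$. Since $\|v\|_\infty\le1$, we have $e^{-v}-1+v\le v^2$. So (P1) and (11) give, uniformly in $l$ and $k$,

$$|S_n(g_{lk})|\le t_l\Big\{O_{\mathbb P}(1)+\int g_{lk}^2\lambda\Big\}.$$

Lemma 2 gives $\int g_{lk}^2\lambda\lesssim\rho$ and $\int|g_{lk}||\lambda-\lambda_0|\lesssim1+\rho$. Combining these with (12) and (15) proves (13).

Now multiply (13) by $2^{l/2}/\sqrt n$ and sum over $l\le L$. By localisation of the wavelets,

$$\|P_L(\lambda-\lambda_0)\|_\infty\le O_{\mathbb P}(1)\big\{\sqrt{L2^L/n}\,(1+\rho)+\varepsilon_n\big\}.$$

We have $\rho\le C+\|P_L(\lambda-\lambda_0)\|_\infty$ and $L2^L/n\to0$. The term containing $\rho$ can therefore be absorbed into the left side, which proves the last two assertions. $\square$

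### 7.3. Proof of Theorem 3

Put $Z_n=\sqrt n(P_L\lambda-T_n)$. Proposition 2 and the rate condition give, uniformly in $j$,

$$\|Z_n-P_jZ_n\|_{\mathcal M(w)}\le O_{\mathbb P}(1)\Big\{\sup_{l>j}t_l/w_l+o(1)\Big\}.$$

A Gaussian union bound gives $\sup_{l,k}|\mathbb Z_{lk}|/t_l<\infty$ almost surely. Hence $P_j\mathbb Z\to\mathbb Z$ in $\mathcal M(w)$.

Fix $j$. Every $b\in\mathcal V_j$ satisfies (B), by (15) and because $\sqrt n\varepsilon_n2^{-L}\to0$. Theorem 2 and the Cramér–Wold device show that the posterior law of $P_jZ_n$ converges in probability to the law of $P_j\mathbb Z$. Letting $n\to\infty$ and then $j\to\infty$ proves (a).

For (b), apply (a) with $w_l=2^{l/2}/(l+2)^2$. The primitives of the Haar functions of level $l$ have disjoint supports and are $O(2^{-l/2})$. Since $\sum_l2^{-l/2}w_l<\infty$, the linear map $z\mapsto\sum_{l,k}z_{lk}\int_0^\cdot\psi_{lk}$ is bounded from $\mathcal M(w)$ to $\mathcal C[0,1]$. It sends $Z_n$ to $\sqrt n(\Lambda-\mathbb T_n)$. It sends $\mathbb Z$ to a centred Gaussian process with covariance $\int_0^{s\wedge t}\lambda_0/M_0$. This proves (b). $\square$

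### 7.4. Proof of Theorem 4

Standard wavelet approximation gives

$$\|r_0-P_Lr_0\|_\infty+\|\lambda_0-P_L\lambda_0\|_\infty\lesssim\bar\varepsilon_n.$$

Only the Haar basis with $\beta>1$ needs comment. In that case the left side is $O(2^{-L})$, and it vanishes if $\lambda_0$ is constant. If $\lambda_0$ is not constant, its derivative is bounded away from zero on some interval. Its $L^1$ distance from $\mathcal V_L$ is then at least $c2^{-L}$, so (P1) forces $2^{-L}\lesssim\varepsilon_n$.

Proposition 2 now gives $\|P_L\lambda-\lambda_0\|_\infty=O_{\mathbb P}(\bar\varepsilon_n)$. Proposition 2 and Lemma 3 give $\|r-r_0\|_\infty=O_{\mathbb P}(\bar\varepsilon_n)$, and hence the same bound for $\|\lambda-\lambda_0\|_\infty$. $\square$

## 8. Supporting lemmas on wavelets

We use the following standard properties of both bases [8]. Level $l$ has $O(2^l)$ functions. Each is $O(2^{l/2})$ and is supported in an interval of length $O(2^{-l})$, and these intervals have bounded overlap. The projection $P_L$ preserves constants, and its kernel satisfies

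$$|P_L(x,y)|\le C2^L\,\mathbf 1\{|x-y|\le C2^{-L}\}.$$

In particular, $P_L$ is bounded on $L^\infty$, uniformly in $L$.

For $f\in\mathcal V_L$ and continuous $h$, the function $P_L(hf)-hf$ takes the value $\int P_L(x,y)\{h(y)-h(x)\}f(y)\,dy$ at $x$. Therefore

$$|P_L(hf)-hf|(x)\le C\|f\|_\infty\sup_{|y-x|\le C2^{-L}}|h(y)-h(x)|. \tag{14}$$

Taking $h=1/M_0$, which is Lipschitz, gives

$$\|g_b-b/M_0\|_\infty\lesssim2^{-L}\|b\|_\infty\qquad(b\in\mathcal V_L). \tag{15}$$

Together with the kernel bound, this shows that $g_{\psi_{lk}}$ is $O(2^{l/2})$ and is supported in an interval of length $O(2^{-l})$, for $l\le L$.

The next lemma is immediate for the Haar basis. Exponential weights were used to restore positivity in wavelet expansions in [18].

**Lemma 2.** *If $\lambda\ge0$ is bounded and $J\subset[0,1]$ is an interval with $|J|\ge2^{-L}$, then $\int_J\lambda\le C|J|\,\|P_L\lambda\|_\infty$.*

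*Proof.* It suffices to treat $|J|=2^{-L}$. Choose $x_0\in J$ and put $h(x)=\exp(-a2^L|x-x_0|)$. By (14) with $f=1$, we have $|P_Lh-h|\le C(e^{Ca}-1)h$. So $P_Lh\ge h/2$ for a small fixed $a>0$. Then

$$e^{-a}\int_J\lambda\le\int h\lambda\le2\int(P_Lh)\lambda=2\int h\,P_L\lambda\le\frac4a\,2^{-L}\|P_L\lambda\|_\infty.\qquad\square$$

The last lemma is a supremum-norm analogue of the stability of information projections in [2].

**Lemma 3.** *There are constants $\eta_0,L_0,C$, depending only on $\lambda_0$ and the basis, with the following property. If $L\ge L_0$, $r\in\mathcal V_L$ and*

$$\eta:=\|P_L(e^r-\lambda_0)\|_\infty+\|r_0-P_Lr_0\|_\infty\le\eta_0,$$

*then $\|r-r_0\|_\infty\le C\eta$.*

*Proof.* Put $s=P_Lr_0$. For $d\in\mathcal V_L$, define

$$y(d)=P_L(e^r-e^{s+d}),\qquad\Phi(d)=d+P_L\big(y(d)/\lambda_0\big).$$

If $\|d\|_\infty\le1$ and $\eta\le1$, then $e^{s+d}=\lambda_0(1+d)+O(\eta+\|d\|_\infty^2)$ uniformly. By (14), $\|P_L(\lambda_0d)-\lambda_0d\|_\infty\le\theta_L\|d\|_\infty$, where $\theta_L\to0$. Substituting these estimates gives

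$$\|\Phi(d)\|_\infty\le C'\big(\eta+\|d\|_\infty^2+\theta_L\|d\|_\infty\big).$$

For small $\eta_0$ and large $L_0$, the continuous map $\Phi$ therefore sends the ball $\{d\in\mathcal V_L:\|d\|_\infty\le3C'\eta\}$ into itself. By Brouwer's theorem it has a fixed point $d$ in this ball.

At the fixed point, $y=y(d)$ lies in $\mathcal V_L$ and $P_L(y/\lambda_0)=0$. Thus $\int y^2/\lambda_0=0$, and $y=0$. Since $r-s-d\in\mathcal V_L$, it follows that

$$\int(e^r-e^{s+d})(r-s-d)=0.$$

The exponential is strictly increasing, so $r=s+d$. Hence $\|r-r_0\|_\infty\le(3C'+1)\eta$. $\square$
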